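\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Match}{\mathit{Match}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}
\newcommand{\Suf}{\mathit{Suf}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ab}{\mathtt{ab}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\zz}{\mathtt{z}}

\title{Testing the Church--Rosser Property in Quadratic Time}
\author{Claude}
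\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A length-reducing string rewriting system is confluent, or Church--Rosser, if the result of simplifying a string does not depend on the order in which the rules are applied.

In this paper we determine the time needed to test this property for a system of size $N$. We give a deterministic algorithm that runs in time $O(N^2)$. We also show that time $O(N^{2-\delta})$ is impossible under the Orthogonal Vectors Hypothesis, even for $48$ rules over a binary alphabet. More generally, for $k$ rules with at most $D$ overlaps between any two left-hand sides, the complexity is $\min\{N^2,DkN\}$ up to a factor $N^{\epsilon}$. The main ingredient is a procedure that, after $O(N^{1+\epsilon})$ preprocessing, reduces a string of length $n$ in time $O(n)$, with a constant that does not depend on the system.

The best previous bound for testing confluence was $O(N^3)$, due to Kapur, Krishnamoorthy, McNaughton and Narendran (1985).
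\end{abstract}

\section{Introduction}

A \emph{string rewriting system} is a finite set $R$ of rules $\ell\to r$, each of which allows us to replace an occurrence of the string $\ell$ by the string $r$. The system is \emph{length-reducing} if $|\ell|>|r|$ in every rule. It is \emph{confluent} if any two strings derived from a common string can be rewritten further into a common string. For a system with both properties, two strings are equal in the monoid presented by $R$ exactly when they simplify to the same irreducible string. Free reduction in a free group is the most familiar example. Such systems are a basic tool in combinatorial group and semigroup theory and in formal languages~\cite{BO93}. Before using a given system in this way, one has to check that it is confluent.

In this paper we study the running time of that check. Let $N$ be the total length of the rules. Kapur et al.~\cite{KKMN85} gave an $O(N^3)$-time algorithm, and to our knowledge their bound has not been improved. The cubic bound has two sources. The strings to be simplified can have total length $\Theta(N^2)$, and one rewriting step can take time $\Theta(N)$ while shortening a string by a single letter. We remove the second cost and give evidence that the first is unavoidable.

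An \emph{overlap} of $\ell$ with $\ell'$ is a non-empty proper suffix of $\ell$ that is also a proper prefix of $\ell'$. Throughout, $k$ is the number of rules, and $D\ge1$ bounds the number of overlaps for every ordered pair of left-hand sides, equal or not. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $0<\epsilon\le1$, there is a deterministic algorithm that decides whether a length-reducing system of size $N$ is confluent in time
\[
O\bigl(\min\{N^2,\,DkN\}+N^{1+\epsilon}\bigr)
\]
and space $O(N^{1+\epsilon})$. In particular, it always runs in time $O(N^2)$.
\end{theorem}

The algorithm rests on a faster way to simplify strings. Book~\cite{Book82} showed that for a fixed system this takes linear time, but his constant grows with the length of the rules. We eliminate this dependence.

\begin{theorem}\label{thm:nf}
For every fixed $\epsilon>0$, a length-reducing system of size $N$ can be preprocessed deterministically in time $O(N^{1+\epsilon})$ so that an irreducible descendant of any string of length $n\ge1$ can be computed in time $O(n)$. The constants depend only on $\epsilon$.
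\end{theorem}

Our last result says that the exponent in Theorem~\ref{thm:main} is the right one over the whole range of $k$ and $D$. The \emph{Orthogonal Vectors} problem (OV) asks whether two given sets $U,V\subseteq\{0,1\}^d$ of size $n$ contain vectors $u\in U$ and $v\in V$ with $\sum_i u_iv_i=0$. The \emph{OV Hypothesis} states that there is no $\delta>0$ for which this can be decided in time $O(n^{2-\delta}\operatorname{poly}(d))$. It follows from the Strong Exponential Time Hypothesis~\cite{Wil05}.

\begin{theorem}\label{thm:lower}
Assume the OV Hypothesis. Let $\delta>0$, and let $\kappa,\eta\ge0$ be rationals with $0<\kappa+\eta\le1$. No algorithm decides in time $O(N^{1+\kappa+\eta-\delta})$ the confluence of binary length-reducing systems with
\[
k\le 46+2\lceil N^\kappa\rceil \qquad\text{and}\qquad D\le\lceil N^\eta\rceil .
\]
In particular, time $O(N^{2-\delta})$ is impossible for systems with at most $48$ rules.
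\end{theorem}

\subsection{Previous work}

Confluence of a finite terminating system is decidable by the critical pair test, which goes back to Newman~\cite{New42} and to Knuth and Bendix~\cite{KB70}. For length-reducing string systems, Book and \'O'D\'unlaing~\cite{BOD81} gave the first polynomial bound, $O(N^6)$. Kapur et al.~\cite{KKMN85} lowered it to $O(N^3)$ by means of string matching, in particular the automaton of Aho and Corasick~\cite{AC75}. Lohrey~\cite{Loh99} proved that the problem is $\mathrm P$-complete, which does not determine its sequential exponent. Table~\ref{tab:bounds} lists the time bounds.

\begin{table}[ht]
\centering
\caption{Testing confluence of length-reducing string rewriting systems}
\label{tab:bounds}
\begin{tabular}{|l|l|}
\hline
Authors & Time\\ \hline
\cite{BOD81} & $O(N^6)$\\ \hline
\cite{KKMN85} & $O(N^3)$\\ \hline
This paper & $O(N^2)$\\ \hline
This paper & no $O(N^{2-\delta})$ under the OV Hypothesis\\ \hline
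\end{tabular}
\end{table}

Our data structures borrow from compressed pattern matching. Amir, Benson and Farach~\cite{ABF96} advance a matching automaton over a whole phrase of a compressed text at once. Gawrychowski~\cite{Gaw14} does this for a set of patterns of total length $M$, and searches an LZW-compressed text of $n$ phrases in time $O(n+M^{1+\epsilon})$. Lemma~\ref{lem:queries} below is a variant of that technique, for which we give a full proof. Representing a changing text by fragments of a fixed string is also the idea behind the dynamic matching algorithm of Amir et al.~\cite{ALLS07}.

\subsection{Our technique}

The usual reduction procedure keeps an irreducible prefix of the string on one stack and the unread remainder on another. After applying a rule $\ell\to r$, it reads $r$ letter by letter. We keep \emph{fragments of rules} on both stacks, so that $r$ is pushed as one item. The cost of removing $\ell$ is then proportional to the number of fragments it covers, and can be charged to their creation.

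For this to work we must find, in constant time, the first left-hand side that ends within the next fragment. We must also be able to resume reading from the middle of an old fragment whose end was erased. We express both tasks as range queries on the ways of cutting a left-hand side in two. There are at most $N$ such cuts.

The lower bound uses periodicity. Two left-hand sides of the forms $X(\ab)^e$ and $(\ab)^eY$ overlap in $e$ ways. We store vectors in $X$ and $Y$, and let the choice of overlap select a shift between the two lists. A fixed set of short rules compares the vectors that this shift brings together. Thus two long rules suffice to make the confluence test examine all pairs of vectors.

\section{Preliminaries}

\paragraph{Notations:}
We work on a word RAM with words of logarithmic length. The size of $R$ is $N=\sum_{(\ell\to r)\in R}(|\ell|+|r|)$. We assume that $R$ is non-empty and that letters are integers of magnitude $O(N)$. We write $w[i..j]$ for a substring of $w$, $w[i..]$ for a suffix, and $\lambda$ for the empty string.

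A \emph{step} replaces $u\ell v$ by $urv$ for a rule $\ell\to r$. If $w'$ is obtained from $w$ by zero or more steps, we write $w\to^*w'$ and call $w'$ a \emph{descendant} of $w$. A string is \emph{irreducible} if no step applies to it. Two strings are \emph{joinable} if they have a common descendant. All our systems are length-reducing, so a derivation from $w$ has at most $|w|$ steps. Such a system is confluent if and only if every string has exactly one irreducible descendant, its \emph{normal form}.

\subsection{The critical pair test}

Two rules $\ell\to r$ and $\ell'\to r'$ give rise to \emph{critical pairs} of two kinds.
\begin{itemize}
\item If $\ell=uv$ and $\ell'=vw$ with $u,v,w$ non-empty, the \emph{critical word} $uvw$ gives the pair $(rw,\,ur')$. The two rules may coincide.
\item If the rules are distinct and $\ell=u\ell'w$, the critical word $\ell$ gives the pair $(r,\,ur'w)$.
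\end{itemize}

\begin{proposition}[\cite{New42,KB70}; cf.~\cite{BO93}]\label{prop:cp}
A length-reducing system is confluent if and only if all its critical pairs are joinable.
\end{proposition}

It suffices to compute one irreducible descendant of each member of each pair. If the two descendants are equal, the pair is joinable. If they differ, the critical word has two irreducible descendants and the system is not confluent.

\subsection{An $O(N^3)$-time algorithm for testing confluence}

Critical pairs of the second kind can be avoided by a standard simplification. Call a left-hand side \emph{minimal} if none of its proper substrings is a left-hand side. Let $R_0\subseteq R$ contain exactly one rule for each minimal left-hand side. Then $R_0$ has no critical pairs of the second kind, and it has the same irreducible strings as $R$.

\begin{lemma}\label{lem:core}
$R$ is confluent if and only if $R_0$ is confluent and the two sides of every rule of $R$ are joinable in $R_0$.
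\end{lemma}

\begin{proof}
Suppose that $R$ is confluent. An irreducible $R_0$-descendant of a string is also an irreducible $R$-descendant, so it is unique. Hence $R_0$ is confluent and has the same normal forms as $R$. The two sides of a rule of $R$ have the same normal form, so they are joinable in $R_0$.

Conversely, suppose that both conditions hold. Two strings related by an $R$-step are then joinable in $R_0$, so they have the same $R_0$-normal form. Therefore all $R$-descendants of a string $w$ reduce to the $R_0$-normal form of $w$.
\end{proof}

For a string $u$, let its \emph{state} $\st(u)$ be the longest suffix of $u$ that is a prefix of a left-hand side. This is the state of the Aho--Corasick automaton after reading $u$.

\begin{claim}\label{claim:state}
If a prefix of a left-hand side is a suffix of $uv$, then it is a suffix of $\st(u)v$. In particular, $\st(uv)=\st(\st(u)v)$.
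\end{claim}

\begin{proof}
This is clear for prefixes of length at most $|v|$. A longer one has the form $\alpha v$, where $\alpha$ is both a suffix of $u$ and a prefix of a left-hand side. Hence $\alpha$ is a suffix of $\st(u)$.
\end{proof}

The classical reduction procedure reads its input one letter at a time and stores the state after each letter. When a left-hand side is completed, it erases that left-hand side and puts the right-hand side in front of the unread input. On a string of length $n$ it makes $O(nN)$ transitions. The critical words of $R_0$ have total length $O(N^2)$, as we verify in Section~\ref{sec:test}, and this gives the cubic bound. The procedure does take cubic time on the single rule $a^m\to a^{m-1}$, whose critical pairs need $\Theta(m^2)$ steps in total, each followed by reading $m-1$ letters.

\section{Towards a Faster Reduction: Reading a Fragment in One Step}\label{sec:queries}

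We use the following form of constant-time range searching, in the spirit of Bentley and Maurer~\cite{BM80}.

\begin{lemma}\label{lem:range}
Fix $\epsilon>0$. A list of at most $M$ points in $\{0,\dots,M\}^4$, each carrying a value, can be preprocessed in time $O(M^{1+\epsilon})$ for the following constant-time query. Given $q\in\{0,\dots,M\}^4$, return a point $p$ of minimum value among those with $p_i\le q_i$ for all $i$, or report that there is none.
\end{lemma}

\begin{proof}
Let $h=\lceil5/\epsilon\rceil$ and $B=\lceil(M+2)^{1/h}\rceil$, and write the numbers $0,\dots,M+1$ with $h$ digits in base $B$. For a number $x$ with digits $x_1\cdots x_h$, let
\[
F(x)=\{x_1\cdots x_{j-1}y:\ 1\le j\le h,\ x_j<y<B\}.
\]
Then $|F(x)|\le hB$, and $x\le x'$ if and only if some prefix of the digit string of $x'+1$ belongs to $F(x)$.

For each point $p$, insert all tuples in $F(p_1)\times\dots\times F(p_4)$ into a trie, writing a tuple as one string with separators. With each tuple, keep a point of minimum value that produced it. The trie has constant depth and each node is an array of size $B+1$, so this takes time $O(MB^5)=O(M^{1+\epsilon})$. A query looks up the $h^4$ tuples of non-empty prefixes of $q_1+1,\dots,q_4+1$ and returns the best point found.
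\end{proof}

By reflecting and repeating coordinates, the lemma lets us minimize or maximize subject to any four inequalities, each comparing a stored number with a number in the query.

Consider the list of all sides of all rules and all single letters. It has total length $O(N)$. Let $\Suf$ consist of the non-empty suffixes of the strings in this list, and let $\Pre$ consist of their prefixes, including $\lambda$. An element of either collection is represented by its host string and a position, so it occupies $O(1)$ words. Every state is represented by an element of $\Pre$.

\begin{lemma}\label{lem:queries}
After $O(N^{1+\epsilon})$ preprocessing, the following queries take constant time for $s\in\Pre$ and $f\in\Suf$.
\begin{enumerate}
\item $\Match(s,f)$ returns the least $j\in\{1,\dots,|f|\}$ such that $s\,f[1..j]$ ends with a left-hand side, together with a corresponding rule. If there is no such $j$, it returns \emph{none}.
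\item $\Next(s,f,j)$ returns $\st(s\,f[1..j])$, for $1\le j\le|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort $\Suf$ lexicographically, breaking ties arbitrarily, and let $\rk(f)$ be the rank of $f$. Let $H_i$ be the length of the longest common prefix of the elements of ranks $i-1$ and $i$, with $H_1=H_{|\Suf|+1}=0$. The ranks and the numbers $H_i$ can be computed in time $O(N\log N)$ using a suffix array~\cite{MM93}.

The ranks of the elements that begin with $f[1..j]$ form an interval $I(f,j)$. Its endpoints are
\[
\max\{i\le\rk(f): H_i<j\}\qquad\text{and}\qquad\min\{i>\rk(f):H_i<j\}-1 .
\]
Lemma~\ref{lem:range}, applied to the points $(i,H_i)$, finds both in constant time. Write $I(f)=I(f,|f|)$. Symmetrically, sort $\Pre$ by the reversed strings to obtain ranks $\rk'$. Let $J(\alpha)$ be the interval of ranks of the elements that end with $\alpha\in\Pre$; for $\alpha=\lambda$ it contains all ranks.

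A \emph{cut} is a pair $(\alpha,\beta)$ such that $\alpha\beta$ is a left-hand side and $\beta\ne\lambda$. There are at most $N$ cuts. For each one we compute $J(\alpha)$, $I(\beta)$ and $\rk(\beta)$, and we store a corresponding rule.

\emph{The first query.} An occurrence of a left-hand side that ends in $f$, and starts either in $s$ or at the first letter of $f$, corresponds to a cut with
\[
\rk'(s)\in J(\alpha)\qquad\text{and}\qquad\rk(f)\in I(\beta).
\]
These are four inequalities. Let $C(s,f)$ be the least $|\beta|$ among the cuts that satisfy them, or $\infty$ if none does. It is found in constant time.

The other occurrences lie within $f$. Let $E(f)$ be the first position at which an occurrence lying within $f$ ends, or $\infty$. We tabulate these values, with their rules, in time $O(N)$ by the recurrence
\[
E(f)=\min\{C(\lambda,f),\,1+E(f[2..])\},\qquad E(\lambda)=\infty .
\]
The answer to the query is $\min\{C(s,f),E(f)\}$.

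\emph{The second query.} Consider the prefixes of left-hand sides that are suffixes of $s\,f[1..j]$. Those of length at least $j$ are exactly the strings $\alpha\,\beta[1..j]$ for the cuts with
\[
\rk'(s)\in J(\alpha)\qquad\text{and}\qquad\rk(\beta)\in I(f,j).
\]
We maximize $|\alpha|$ subject to these four inequalities. If some cut satisfies them, this gives the state.

Otherwise the state is a suffix of $f[1..j]$ of length less than $j$. Let $p\in\Pre$ be the prefix of the host string of $f$ that ends where $f[1..j]$ ends. The state is the longest prefix $\alpha$ of a left-hand side with $\rk'(p)\in J(\alpha)$ and $|\alpha|\le j-1$. This is a query with three inequalities on $O(N)$ points, and $\alpha=\lambda$ always qualifies.
\end{proof}

\section{A Linear-Time Algorithm for Reducing Strings}

In this section we prove Theorem~\ref{thm:nf}. The algorithm keeps two stacks. The stack $\Right$ holds elements of $\Suf$; read from top to bottom, they spell the unread part of the current string. The stack $\Left$ holds triples $(s,f,j)$ with $1\le j\le|f|$. Such a triple stands for the string $f[1..j]$, and the triples, read from bottom to top, spell the part already read.

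The entry $s$ is the state \emph{before} the fragment. It therefore stays valid when the end of the fragment is erased, and one call of $\Next$ recovers the state at the new end.

\begin{algorithm}[ht]
\caption{Reduction by fragments}\label{alg:nf}
\KwIn{A string $w$, and the data structure of Lemma~\ref{lem:queries}.}
\KwOut{An irreducible descendant of $w$.}
Let $\Left$ be empty, and let $\Right$ hold the letters of $w$, the first one on top\;
\While{$\Right$ is not empty}{
  Pop $f$ from $\Right$\;
  Set $s=\lambda$ if $\Left$ is empty, and $s=\Next(\text{top of }\Left)$ otherwise\;
  \eIf{$\Match(s,f)$ returns none}{
    Push $(s,f,|f|)$ on $\Left$\;
  }{
    Let $j$ and $\ell\to r$ be the position and the rule returned\;
    Push $(s,f,j)$ on $\Left$\;
    \lIf{$j<|f|$}{push $f[j+1..]$ on $\Right$}
    Erase the last $|\ell|$ letters of $\Left$, by popping whole triples and decreasing the third entry of at most one more\;
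    \lIf{$r\ne\lambda$}{push $r$ on $\Right$}
  }
}
Output the string spelled by $\Left$\;
\end{algorithm}

\begin{lemma}\label{lem:invariant}
Let $u$ and $v$ be the strings spelled by $\Left$ and $\Right$. The following hold whenever the loop condition of Algorithm~\ref{alg:nf} is tested.
\begin{enumerate}
\item The string $uv$ is obtained from $w$ by one step for each iteration that found a match.
\item The string $u$ is irreducible.
\item The first entry of each triple is the state of the string spelled by the triples below it.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold initially. Consider one iteration. By the third statement and Claim~\ref{claim:state}, the algorithm computes $s=\st(u)$. Hence the new triple satisfies the third statement. Popping triples or shortening the top one preserves it.

By Claim~\ref{claim:state}, the strings $u\,f[1..j]$ and $s\,f[1..j]$ end with the same left-hand sides, for every $j$. If there is no match, then $uf$ is irreducible and the current string does not change. If there is a match, then $u\,f[1..j]$ ends with $\ell$, and the iteration replaces this occurrence by $r$. The string $u\,f[1..j-1]$ is irreducible by the minimality of $j$. Since $|\ell|\ge1$, the new content of $\Left$ is a prefix of that string, so it is irreducible too.
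\end{proof}

At termination $v=\lambda$, so the output is an irreducible descendant of $w$.

\paragraph{Complexity analysis:}
Let $n=|w|$. At most $n$ iterations find a match, because each of them shortens the current string. Each such iteration pushes at most two items on $\Right$, and the other iterations push none. Thus at most $3n$ items ever enter $\Right$, and there are at most $3n$ iterations. Each iteration pushes one triple on $\Left$, so at most $3n$ triples are popped in total. Apart from these pops, an iteration takes constant time. Writing the output takes time $O(n)$. This proves Theorem~\ref{thm:nf}.

\section{An $O(N^2)$-Time Algorithm for Testing Confluence}\label{sec:test}

We now prove Theorem~\ref{thm:main}. Algorithm~\ref{alg:test} is correct by Proposition~\ref{prop:cp}, the remark after it, and Lemma~\ref{lem:core}. Note that the second loop is reached only when $R_0$ is confluent, and then two strings are joinable in $R_0$ exactly when their normal forms agree.

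\begin{algorithm}[ht]
\caption{Testing confluence}\label{alg:test}
\KwIn{A length-reducing system $R$.}
Compute $R_0$, and let $\mathrm{nf}$ denote Algorithm~\ref{alg:nf} for $R_0$\;
\ForEach{ordered pair of rules $\ell\to r$, $\ell'\to r'$ of $R_0$}{
  \ForEach{overlap $v$, where $\ell=uv$ and $\ell'=vw$}{
    \lIf{$\mathrm{nf}(rw)\ne\mathrm{nf}(ur')$}{reject}
  }
}
\ForEach{rule $\ell\to r$ of $R$}{
  \lIf{$\mathrm{nf}(\ell)\ne\mathrm{nf}(r)$}{reject}
}
Accept\;
\end{algorithm}

\paragraph{Complexity analysis:}
To compute $R_0$, build the data structure of Lemma~\ref{lem:queries} for $R$. A left-hand side $\ell$ is minimal if and only if $\Match(\lambda,\ell)$ returns position $|\ell|$ and, when $|\ell|>1$, the query $\Match(\lambda,\ell[2..])$ returns none. Repeated left-hand sides are removed by sorting. We then build the data structure for $R_0$. All this takes time $O(N^{1+\epsilon})$.

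A suffix $v$ of $\ell$ is a prefix of $\ell'$ if and only if $\rk(\ell')\in I(v)$. Hence all overlaps are found in time $O(kN)$, which is $O(\min\{N^2,DkN\})$. By Theorem~\ref{thm:nf}, an overlap of $\ell$ with $\ell'$ is processed in time $O(|\ell|+|\ell'|)$.

Let $D_{\ell,\ell'}$ be the number of overlaps of $\ell$ with $\ell'$. It is at most $\min\{|\ell|,|\ell'|\}$ and at most $D$. These two bounds give, respectively,
\[
\sum_{\ell,\ell'}D_{\ell,\ell'}(|\ell|+|\ell'|)\le2\sum_{\ell,\ell'}|\ell|\,|\ell'|\le2N^2
\qquad\text{and}\qquad
\sum_{\ell,\ell'}D_{\ell,\ell'}(|\ell|+|\ell'|)\le2DkN .
\]
The second loop takes time $O(N)$. Pairs are processed one at a time, so the space outside the data structures is $O(N)$. This proves Theorem~\ref{thm:main}.

\medskip
The parameter $D$ can be large only if some left-hand side has a highly periodic prefix.

\begin{corollary}\label{cor:period}
Let $e\ge2$ be an integer, and suppose that no left-hand side begins with the $e$-th power of a non-empty string. Then confluence can be tested in time $O(ekN\log N+N^{1+\epsilon})$.
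\end{corollary}

\begin{proof}
Suppose that $\ell$ has overlaps of lengths $o>o'$ with $\ell'$. The shorter overlap is both a prefix and a suffix of the longer one, so $\ell'[1..o]$ has period $o-o'$. By assumption $o<e(o-o')$, that is, $o'<(1-1/e)o$. Hence there are at most $1+e\ln N$ overlaps of $\ell$ with $\ell'$.
\end{proof}

\section{A Matching Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. We first work over an alphabet of $15$ letters:
\[
0,\ 1,\ {*},\ {\vdash},\qquad \bar0,\ \bar1,\ \#,\ \$,\qquad \mathtt a,\ \mathtt b,\ \cc,\qquad \sS,\ \sP,\ \sQ,\qquad \zz .
\]
The first two groups encode the vectors of $U$ and of $V$. We call $\sS,\sP,\sQ$ \emph{heads}. The letter $\zz$ is absorbing, a standard device in hardness proofs for confluence (cf.~\cite{Loh99}).

Let $g\ge1$ and $1\le e\le t$. Suppose that $U$ is given as $g$ lists of $t$ vectors each, and $V$ as $g$ lists of $e$ vectors each, with repetitions allowed and $d\ge1$. Write $\rev(u)$ for the reversal of $u$, and $\bar v$ for the barred copy of $v$. For a list $A=(u_0,\dots,u_{t-1})$ of $U$ and a list $B=(v_0,\dots,v_{e-1})$ of $V$, define
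\[
X_A={\vdash}\,\rev(u_{t-1})\,{*}\,\cdots\,\rev(u_1)\,{*}\,\rev(u_0)\,{*},
\qquad
Y_B=\prod_{m=0}^{e+t-1}\bigl(\sigma_m\,\bar v_{m\bmod e}\bigr),
\]
where $\sigma_e=\$$ and $\sigma_m=\#$ for $m\ne e$. We call the factors of the product the \emph{blocks} of $Y_B$.

The system $R$ has at most $2g$ \emph{long rules}, one for each list:
\[
X_A(\ab)^e\to X_A\sS,\qquad\qquad(\ab)^eY_B\to\zz .
\]
It also has $17$ \emph{short rules}, where $i,j\in\{0,1\}$:
\begin{align}
&\sS\ab\to\cc\sS,\qquad \cc\sS\#\to\sS,\qquad \sS\bar j\to\sS,\qquad \sS\$\to\zz, \label{eq:skip}\\
&i\,\sP\,\bar j\to\sP\ \text{ if } ij=0,\qquad 1\,\sP\,\bar1\to\sQ,\qquad i\,\sQ\,\bar j\to\sQ, \label{eq:compare}\\
&{*}\sS\#\to\sP,\qquad {*}\sQ\#\to\sP,\qquad {*}\sQ\$\to\sP,\qquad {\vdash}\sQ\to\zz . \label{eq:advance}
\end{align}
Finally, it has the $29$ \emph{absorbing rules} $x\zz\to\zz$ and $\zz x\to\zz$, where $x$ ranges over all letters. All rules are length-reducing, and $R$ has size $O(gtd)$.

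\begin{claim}\label{claim:critical}
The critical words that do not contain $\zz$ are exactly the following, with the indicated critical pairs.
\begin{enumerate}
\item $\sS(\ab)^eY_B$, with the pair $\bigl(\cc\sS(\ab)^{e-1}Y_B,\ \sS\zz\bigr)$.
\item $X_A(\ab)^{e+s}Y_B$ for $0\le s<e$, with the pair $\bigl(X_A\sS(\ab)^sY_B,\ X_A(\ab)^s\zz\bigr)$.
\end{enumerate}
Moreover, every ordered pair of left-hand sides has at most $e$ overlaps.
\end{claim}

\begin{proof}
Such a critical word involves only long and short rules. Among these rules, no left-hand side is a prefix of the left-hand side of a different rule. So we consider a left-hand side $\ell'$ that starts at a position of $\ell$ other than the first. The first letter of $\ell'$ is one of ${\vdash},\cc,\sS,0,1,{*},\mathtt a$.

The letters ${\vdash}$ and $\cc$ occur in left-hand sides only at the first position. Where $\sS$ occurs at a later position, it is followed by $\#$, and no left-hand side begins with $\sS\#$. The letters $0,1,{*}$ occur at later positions only in $X_A(\ab)^e$. There they are followed by a letter that is not a head, whereas a left-hand side beginning with one of them has a head in second place.

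Hence $\ell'=(\ab)^eY_B$, and $\ell$ contains $\mathtt a$. We cannot have $\ell=(\ab)^eY_{B'}$, since a later $\mathtt a$ in this string starts fewer than $e$ copies of $\ab$, followed by $\#$. What remains is $\ell=\sS\ab$, with the overlap $\ab$, and $\ell=X_A(\ab)^e$, with the overlaps $(\ab)^{e-s}$ for $0\le s<e$.

For the last statement, note also that the left-hand side of an absorbing rule has length two. A pair involving it has at most one overlap.
\end{proof}

\begin{lemma}\label{lem:ov}
$R$ is confluent if and only if no vector of $U$ is orthogonal to a vector of $V$.
\end{lemma}

\begin{proof}
Every string containing $\zz$ reduces to the irreducible string $\zz$, and no step removes all occurrences of $\zz$ from a string. Thus the pairs of all critical words containing $\zz$ are joinable. In each pair listed in Claim~\ref{claim:critical}, the second member reduces to $\zz$. It remains to examine the first members.

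Let $Y_B^{(s)}$ be $Y_B$ without its first $s$ blocks. For $0\le s\le e$, these blocks all begin with $\#$, so the rules~\eqref{eq:skip} give
\begin{equation}\label{eq:shift}
\sS(\ab)^sY_B\ \to^*\ \cc^s\sS Y_B\ \to^*\ \sS Y_B^{(s)} .
\end{equation}
For $s=e$ this derivation passes through $\cc\sS(\ab)^{e-1}Y_B$ and ends in a string beginning with $\sS\$$, which reduces to $\zz$. So the pairs in the first item of the claim are always joinable.

Now let $s<e$. By~\eqref{eq:shift}, the string $X_A\sS(\ab)^sY_B$ reduces to $X_A\sS Y_B^{(s)}$. The rule ${*}\sS\#\to\sP$ places $\sP$ between $\rev(u_0)$ and $\bar v_s$. The rules~\eqref{eq:compare} consume these two vectors coordinate by coordinate. They leave the head $\sP$ if the vectors are orthogonal, and $\sQ$ otherwise. With the head $\sQ$, the rules~\eqref{eq:advance} start the comparison of the next two vectors, or produce $\zz$ if $A$ is exhausted. In this way $u_m$ is compared with $v_{(s+m)\bmod e}$ for $m=0,1,\dots,t-1$, until an orthogonal pair is met. There are enough blocks because $s+t-1\le e+t-1$.

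If $U$ and $V$ contain no orthogonal pair, each of these derivations produces $\zz$. All critical pairs are then joinable, and $R$ is confluent.

Suppose instead that $u_m\in A$ is orthogonal to $v_{m'}\in B$, and take $s=(m'-m)\bmod e$. The derivation reaches a string whose only head is $\sP$, preceded by ${*}$ or ${\vdash}$, and which contains neither $\mathtt a$ nor $\zz$. This string is irreducible. The critical word $X_A(\ab)^{e+s}Y_B$ reduces both to it and to $\zz$, so $R$ is not confluent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first pass to a binary alphabet. Number the letters $1,\dots,15$, and encode letter $i$ by the string $0\,0\,1^i\,0\,1^{16-i}$ of length $19$. In an encoded string, $00$ occurs exactly at the beginnings of codewords. Since codewords end with $1$, encoded left-hand sides have no overlap of length one. Hence every overlap of encoded left-hand sides, and every occurrence of one in an encoded string, respects codeword boundaries. The critical pairs of the encoded system are therefore the encoded critical pairs of $R$, and the steps from an encoded string are the encoded steps of $R$. So the encoding preserves confluence, non-confluence, $k$ and $D$, and multiplies the size by $19$.

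Suppose that an algorithm as in the theorem exists. We may assume $\delta\le\kappa+\eta$. Given an instance of OV with $|U|=|V|=n$, put
\[
g=\lceil n^\kappa\rceil,\qquad t=\lceil n^{1-\kappa}\rceil,\qquad e=\lceil n^\eta\rceil\le t .
\]
Arrange $U$ into $g$ lists of $t$ vectors. Split $V$ into $\lceil n/(ge)\rceil=O(n^{1-\kappa-\eta})$ parts, and arrange each part into $g$ lists of $e$ vectors. Repeat vectors where necessary to fill the lists.

For each part, construct the binary system above. Its size satisfies $n\le N=O(nd)$. It has at most $46+2g$ rules and at most $e$ overlaps per pair, so it meets the restrictions of the theorem. By Lemma~\ref{lem:ov}, there is an orthogonal pair if and only if one of these systems is not confluent. Constructing and testing all of them takes time
\[
O\bigl(n^{1-\kappa-\eta}\cdot(nd)^{1+\kappa+\eta-\delta}\bigr)=O(n^{2-\delta}d^2),
\]
which contradicts the OV Hypothesis. The statement about $48$ rules is the case $\kappa=0$, $\eta=1$.
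\end{proof}

\section{Discussion and further improvements}

The papers~\cite{BOD81,KKMN85} are phrased in terms of \emph{Thue systems}, whose relations are unordered and may have sides of equal length. A Thue system is Church--Rosser if any two congruent strings are joinable by length-reducing steps. This holds if and only if the relations with unequal sides, oriented from longer to shorter, form a confluent system in which the sides of each remaining relation are joinable. Theorems~\ref{thm:main} and~\ref{thm:nf} therefore give time $O(N^2)$ for this version too.

Theorem~\ref{thm:nf} also solves the word problem in time $O(n+N^{1+\epsilon})$ when a confluent length-reducing system is part of the input. It decides in time $O(N^{1+\epsilon})$ whether two such systems define the same congruence, since it suffices to reduce both sides of each rule of either system by the other.

We do not know whether the preprocessing can be made linear while keeping constant time per rewriting step. That would give a confluence test with quadratic time and linear space. We have also made no attempt to minimize the number $48$ in Theorem~\ref{thm:lower}. By Corollary~\ref{cor:period}, any quadratic lower bound for a constant number of rules must use highly periodic left-hand sides.

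\end{document}
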